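\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ch}{\operatorname{char}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Loop}{\operatorname{loop}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\bigskip}

\begin{document}

\title{Finitely presented algebras and monoids of slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ufnarovskij's question whether every finitely presented algebra of
linear growth is automaton is settled. For graded algebras in
characteristic zero the answer is positive, and so their Hilbert
series are rational. Without a grading the answer is negative over
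every field: a finitely presented monoid of linear growth can have
an unsolvable word problem. The construction also yields a Higman
type embedding that multiplies the growth function by $n^{2}$, and
it determines the Gelfand--Kirillov dimensions of finitely
presented algebras in characteristic zero.
\end{abstract}

\section{Introduction}

A recurring theme in combinatorial algebra is the regularity that a
finite presentation imposes on the growth of an algebra. If the
relations are monomials, then the algebra is \emph{automaton}, that
is, its normal words form a regular language, and hence its Hilbert
series is rational. Govorov \cite{govorov} conjectured rationality
for all finitely presented graded algebras. This is false (see for
example \cite{anick,shearer,ufn}), and attention has moved to
special classes. At the bottom of the growth scale, Ufnarovskij
\cite[5.10]{ufn} asked in 1990 whether every finitely presented
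algebra of linear growth is automaton.

The closest earlier work is that of Piontkovski \cite{pio}, who
studied the graded case of this question together with Govorov's
conjecture for linear growth \cite[Questions~1.1 and~1.2]{pio}. In
characteristic $p$ he proved that both hold exactly when the field
is algebraic over $\mathbb{F}_{p}$. In characteristic zero he
proved them for one family of quadratic algebras, and he showed
that a general positive answer contains the Skolem--Mahler--Lech
theorem. Rationality was also known for algebras of linear growth
that are Koszul, noetherian, coherent or semiprime; see the
references in \cite{pio}. The general graded case in characteristic
zero was left open.

We approach it with an idea of Ced\'o, Jespers and Okni\'nski
\cite{cjo}. Their monoid $M$, defined by permutation relations of
alternating type, is not cancellative. However, it has an element
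$z$ such that $z^{2}$ is central and the ideal $z^{2}M$ is
cancellative. So this ideal embeds in a well behaved localization,
and whatever is lost by localizing is annihilated by a fixed power
of $z$. We show that a one-sided form of this holds in every graded
algebra of linear growth. Centrality is replaced by commutation
relations that are forced by the growth condition. In the ungraded
case we go the other way: we prescribe commutation relations of the
form $dx=xc^{a}$ and use them to carry a relation across an
arbitrarily long word.

Some notation is needed for the main result. Throughout, $K$ is a
field and $\N=\{0,1,2,\ldots\}$. For a finitely generated algebra
$A$, let $\gamma_{A}(n)$ be the dimension of the span of the words
of length at most $n$ in the generators. Thus
$\GK A=\limsup\log\gamma_{A}(n)/\log n$. We write $f\preceq g$ if
$f(n)\leq Cg(Cn)$ for some integer $C$ and all $n\geq 1$, and
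$f\sim g$ if $f\preceq g\preceq f$. \emph{Linear growth} means
$\gamma_{A}\preceq n$. A \emph{graded} algebra is one of the form
$K\oplus A_{1}\oplus A_{2}\oplus\cdots$; its generators may have
any positive degrees. Given a monomial order, a word is
\emph{normal} if in $A$ it is not a linear combination of smaller
words. A sequence is \emph{$p$-automatic} if a finite automaton
computes its $n$-th term from the base $p$ digits of $n$.

Finally, let $Y$ be finite. We call $K\langle Y\rangle/J$
\emph{recursively presented} if $J$ is generated by a recursively
enumerable set of sums of words in $Y\cup\Lambda$, for some finite
set $\Lambda\subseteq K$. Over a finitely generated field this is
the usual notion, as one sees by clearing denominators.

\begin{theorem}\label{main}
For a field $K$ we have the following.
\begin{itemize}
\item[(i)] Let $A$ be a finitely presented graded $K$-algebra of
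linear growth. If $\ch K=0$, then the normal words of $A$ form a
regular language, for every finite set of homogeneous generators
and every degree-lexicographic order. The sequence $\dim A_{n}$ is
eventually periodic.
\item[(ii)] If $A$ is such an algebra and $\ch K=p>0$, then the
sequence $\dim A_{n}$ is $p$-automatic.
\item[(iii)] There is a finitely presented monoid $M$ of linear
growth with an unsolvable word problem. The algebra $K[M]$ is not
automaton, for any finite set of generators and any monomial order.
\item[(iv)] If $B\neq 0$ is a recursively presented $K$-algebra,
then there are a finitely presented $K$-algebra $A$ and an
idempotent $e\in A$ such that $eAe\cong B$ and
$\gamma_{A}(n)\sim n^{2}\gamma_{B}(n)$.
\item[(v)] Let $\ch K=0$. A real number $\alpha$ is the
Gelfand--Kirillov dimension of a finitely presented $K$-algebra if
and only if either $\alpha\in\{0,1\}$, or $\alpha\geq 2$ and
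$$\alpha=\limsup_{n\rightarrow\infty}\ \inf_{k}\ r(n,k)$$
for a computable function $r\colon\N^{2}\rightarrow\mathbb{Q}$.
\end{itemize}
\end{theorem}

Part $(i)$ answers the two questions of \cite{pio} in the remaining
case, and $(iii)$ answers Ufnarovskij's original question over
every field.

Part $(iv)$ adds control of growth to Belyaev's version
\cite{belyaev} of Higman's embedding theorem: finite
Gelfand--Kirillov dimension and subexponential growth are both
preserved. It also shows that a function $f$ with
$nf(n)\preceq f(n)$ is equivalent to the growth of a finitely
presented algebra if and only if it is equivalent to the growth of
a recursively presented one. Prescribed corners of finitely
\emph{generated} algebras, with an increase of the dimension by at
most two, were obtained by Bell \cite{bell}. A finitely presented
algebra with corner $K[t]_{(t)}$, for $K$ algebraic over its prime
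field, was recently found by Gubarev \cite{gubarev}.

The finite Gelfand--Kirillov dimensions of finitely generated
algebras are $0$, $1$ and all real numbers $\alpha\geq 2$, by
results of Bergman, Borho--Kraft and Warfield
\cite[Chapter~2]{kl}. Finitely presented examples of non-integer
dimension are due to Belov and Ivanov \cite{bi}. Part $(v)$ gives
the full list in characteristic zero. In particular, there is no
gap between $2$ and $3$. We do not know whether $(v)$ holds in
positive characteristic.

\section{General results}

In this section $X$ is a finite set of letters of positive degrees,
$F=K\langle X\rangle$, and $A=F/I$ is a graded algebra of linear
growth. A degree-lexicographic order is fixed. We put
$A_{\geq s}=\bigoplus_{n\geq s}A_{n}$, and similarly for $F$.

\begin{lemma}\label{words}
There are an integer $\ell\geq 1$ and a finite set $\mathcal{F}$ of
triples of words $(u,c,v)$, with $\deg c=\ell$, such that every
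normal word is $uc^{k}v$ for some $(u,c,v)\in\mathcal{F}$ and
$k\geq 0$. In particular, $\dim A_{n}\leq|\mathcal{F}|$ for all
$n$.
\end{lemma}

\begin{proof}
The set of normal words is closed under taking subwords, and it has
at most $\gamma_{A}(n)$ members of length at most $n$. A subword
closed set of linear growth is contained in a finite union of sets
$\{uc^{k}v\mid k\geq 0\}$; see \cite[Proposition~2.174]{bbl} or
\cite[Proposition~2.1]{pio}. Replace the words $c$ by powers of a
common degree, and absorb the remainders in $v$.
\end{proof}

The next result is our counterpart of the cancellative ideal
$z^{2}M$ of \cite{cjo}.

\begin{proposition}\label{cancel}
Let $z\in A_{\ell}$. There exists $m$ such that the left ideal
$Az^{m}$ is a finitely generated right $K[z]$-module on which right
multiplication by $z$ is injective.
\end{proposition}

\begin{proof}
Put $N=|\mathcal{F}|$ and let $(u,c,v)\in\mathcal{F}$. The $N+1$
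elements $c^{i}vz^{N-i}$, $0\leq i\leq N$, have the same degree, so
they are linearly dependent. Let $j$ be the largest index that
occurs in a nontrivial dependence. Multiplying on the right by
$z^{j}$, we get
$$c^{j}vz^{N}\in W:=\sum_{i<j}c^{i}vz^{N}K[z].$$
Hence $cW\subseteq W$ and $vz^{N}\in W$ (if $j=0$, then
$vz^{N}=0$). Therefore $uc^{k}vz^{N}\in uW$ for all $k$. By
Lemma~\ref{words}, $Az^{N}$ is the sum of the finitely many modules
$uW$, and so it is a noetherian $K[z]$-module.

The kernels of $z,z^{2},\ldots$ on this module form an ascending
chain. If it stabilizes at $z^{i}$, then $m=N+i$ has the required
properties.
\end{proof}

\begin{corollary}\label{rep}
There are a finite dimensional representation
$\rho\colon A\rightarrow\End_{K}(V)$ and an integer $s\geq 1$ such
that $aA_{\geq s}=0$ for every homogeneous $a\in\ker\rho$.
\end{corollary}

\begin{proof}
For each word $c$ that is the middle term of a triple in
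$\mathcal{F}$, let $L_{c}=Ac^{m_{c}}$ be given by
Proposition~\ref{cancel}. The left $A$-module
$V=\bigoplus_{c}L_{c}/L_{c}(c-1)$ is finite dimensional. Let $\rho$
be the corresponding representation.

Since $c$ acts injectively on $L_{c}$, a nonzero element of
$L_{c}(c-1)$ has at least two nonzero homogeneous components. So a
homogeneous $a\in\ker\rho$ annihilates every homogeneous element of
$L_{c}$, whence $aL_{c}A=0$. By Lemma~\ref{words}, every normal
word of sufficiently large degree lies in some $L_{c}A$.
\end{proof}

We also regard $\rho$ as a representation of $F$. Let $Z$ be the
finite set of words of degree at least $s$ whose proper suffixes
have degree less than $s$. Then $F_{\geq s}$ is a free left
$F$-module with basis $Z$. Define
$$\psi\colon F_{\geq s}\longrightarrow\End_{K}(V)^{Z},\qquad
\psi\Big(\sum_{w\in Z}f_{w}w\Big)=(\rho(f_{w}))_{w\in Z}.$$
Note that $\psi(fg)=\rho(f)\psi(g)$ for $f\in F$ and
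$g\in F_{\geq s}$.

\begin{proposition}\label{test}
Suppose that $A$ is finitely presented. There are finitely many
homogeneous $g_{j}\in F_{\geq s}$ such that, for $n\geq s$ and
$f\in F_{n}$,
$$f\in I\quad\Longleftrightarrow\quad
\psi(f)\in T_{n}:=\sum_{j}\rho(A_{n-\deg g_{j}})\,\psi(g_{j}).$$
\end{proposition}

\begin{proof}
The space $I\cap F_{\geq s}$ is spanned by elements $wgw'$ of
degree at least $s$, where $w,w'$ are words and $g$ is one of
finitely many homogeneous relators. If $\deg w'\geq s$, then
$wgw'\in IF_{\geq s}$. Otherwise, let $w''$ be the shortest suffix
of $w$ with $\deg(w''gw')\geq s$. Only finitely many elements
$w''gw'$ arise in this way; call them $g_{j}$. Thus
$$I\cap F_{\geq s}=IF_{\geq s}+\sum_{j}Fg_{j}.$$
Because $\psi(IF_{\geq s})=0$, we get $\psi(I\cap F_{n})=T_{n}$.

It remains to see that $F_{n}\cap\ker\psi\subseteq I$. If
$f=\sum_{w\in Z}f_{w}w$ is in $F_{n}\cap\ker\psi$, then each
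$f_{w}$ is homogeneous and $\rho(f_{w})=0$. Since $\deg w\geq s$,
Corollary~\ref{rep} gives $f_{w}w\in I$.
\end{proof}

\begin{lemma}\label{order}
Let $u,c,v,u',c',v'$ be words with $\deg c=\deg c'>0$ and
$\deg uv=\deg u'v'$. Then the result of comparing $uc^{k}v$ with
$u'c'^{\,k}v'$ (smaller, equal or larger) is the same for all large
$k$.
\end{lemma}

\begin{proof}
If the infinite words $ucc\cdots$ and $u'c'c'\cdots$ are different,
then their first difference decides the comparison for large $k$.
If they coincide, we may assume that $u'=uh$. Then $ch$ and $hc'$
are prefixes of $cc\cdots$ of the same degree, so $ch=hc'$. Hence
$u'c'^{\,k}v'=uc^{k}hv'$, and we are comparing $v$ with $hv'$.
\end{proof}

\section{The algebra $B(\Phi)$ and the monoid $M(\Phi)$}

In this section we study certain infinite presentations that can be
simulated by finite ones at a small cost in growth. Several devices
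are classical. The coding of register machines by affine maps of
one integer is due to Minsky \cite{minsky} and Conway
\cite{conway}. Simulations of such machines in semigroups and
algebras are surveyed in \cite{ks}. Letters that pick up a scalar
while passing between two end markers were used by Anick
\cite{anick}.

Let $Y$ be a finite set and $U=\{u_{0},u_{1},\ldots\}$. A
\emph{rule} $\tau$ is a sequence of elements of
$K\langle Y\cup U\rangle$ of the form
\begin{equation}\label{rule}
\tau(n)=\sum_{j=1}^{l}(s_{j}+ns_{j}')\,u_{a_{j}n+r_{j}}\,s_{j}'',
\qquad n\in\N,
\end{equation}
where $s_{j},s_{j}',s_{j}''\in K\langle Y\rangle$ and
$a_{j},r_{j}\in\N$ depend on $\tau$ but not on $n$. A \emph{system}
$\Phi$ consists of finitely many rules and finitely many further
elements of $K\langle Y\cup U\rangle$, called ordinary relators.
Let $B(\Phi)$ be the quotient of $K\langle Y\cup U\rangle$ by the
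ideal generated by the ordinary relators and all $\tau(n)$.

Give the letters of $Y$ weight $1$ and give $u_{n}$ weight $n+2$.
We denote by $\beta_{\Phi}(n)$ the dimension of the span in
$B(\Phi)$ of the words of weight at most $n$. Below, $C$ stands for
constants independent of $n$.

\begin{proposition}\label{corner}
Suppose that $B=B(\Phi)\neq 0$. There are a finitely presented
algebra $A$ and an idempotent $e\in A$ such that $eAe\cong B$ and
$\gamma_{A}(n)\sim n^{2}\beta_{\Phi}(n)$.
\end{proposition}

\begin{proof}
Consider the quiver with vertices $0,1,2$, with loops $y\in Y$ at
$0$, $d$ at $1$ and $c$ at $2$, and with arrows
$$p\colon 0\rightarrow 2,\qquad q\colon 2\rightarrow 0,\qquad
b_{\tau}\colon 0\rightarrow 1,\qquad
x_{\tau j},\,x_{\tau j}'\colon 1\rightarrow 2.$$
Here $\tau$ runs over the rules and $j$ over the terms of
(\ref{rule}). Paths are composed from left to right, and $e$ is the
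trivial path at $0$. We interpret elements of
$K\langle Y\cup U\rangle$ in the path algebra by $1\mapsto e$ and
$u_{n}\mapsto pc^{n}q$. Let $A$ be the quotient of the path algebra
by the ordinary relators and the relations
\begin{gather}
dx_{\tau j}'=x_{\tau j}'c^{a_{j}},\qquad
dx_{\tau j}=(x_{\tau j}+x_{\tau j}')c^{a_{j}},\label{r1}\\
b_{\tau}x_{\tau j}=s_{j}pc^{r_{j}},\quad
b_{\tau}x_{\tau j}'=s_{j}'pc^{r_{j}},\quad
b_{\sigma}x_{\tau j}=b_{\sigma}x_{\tau j}'=0\ \ (\sigma\neq\tau),
\label{r2}\\
\sum_{j}x_{\tau j}\,q\,s_{j}''=0.\label{r3}
\end{gather}
This algebra is finitely presented. From (\ref{r1}) we get
\begin{equation}\label{pass}
d^{n}x_{\tau j}'=x_{\tau j}'c^{a_{j}n},\qquad
d^{n}x_{\tau j}=(x_{\tau j}+nx_{\tau j}')c^{a_{j}n}.
\end{equation}
So left multiplication of (\ref{r3}) by $b_{\tau}d^{n}$ gives
$\tau(n)=0$, and we have a homomorphism
$\varphi\colon B\rightarrow eAe$.

A closed path at $0$ is a product of letters of $Y$ and of paths
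$pc^{k}q$, $b_{\sigma}d^{i}x_{\tau j}c^{k}q$ and
$b_{\sigma}d^{i}x_{\tau j}'c^{k}q$. By (\ref{r2}) and (\ref{pass}),
a closed path at $0$ of length $n$ is therefore the image of a
combination of words of weight at most $Cn$. In particular,
$\varphi$ is onto.

Now take any path of length at most $n$ that meets the vertex $0$,
and cut it at its first and last visits to $0$. By (\ref{r2}) and
(\ref{pass}), it is a combination of elements $\xi\varphi(w)\eta$,
where $w$ has weight at most $Cn$ and
$$\xi\in\{e,\ c^{k}q,\ x_{\tau j}c^{k}q,\ x_{\tau j}'c^{k}q\},
\qquad \eta\in\{e,\ b_{\tau}d^{i},\ pc^{i}\},\qquad i,k\leq Cn.$$
The paths of length at most $n$ that avoid $0$ span a space of
dimension at most $Cn$, again by (\ref{pass}). Hence
$\gamma_{A}(n)\preceq n^{2}\beta_{\Phi}(n)$.

For the converse we construct a right $A$-module
$V_{0}\oplus V_{1}\oplus V_{2}$. Let $V_{0}$ be the free right
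$B$-module with basis $\varepsilon_{0},\varepsilon_{1},\ldots$, and
put
$$V_{1}=\bigoplus_{\tau,\,n\in\N}V_{0}[\tau,n],\qquad
V_{2}=\bigoplus_{n\in\N}V_{0}[n]\ \oplus\
\bigoplus_{i\in\N}K\omega_{i},$$
where the brackets label copies of $V_{0}$. The letters of $Y$ act
on $V_{0}$ through $B$. For $v\in V_{0}$ put
\begin{gather*}
vp=v[0],\qquad v[n]c=v[n+1],\qquad v[n]q=vu_{n},\\
vb_{\tau}=v[\tau,0],\qquad v[\tau,n]d=v[\tau,n+1],\qquad
\omega_{i}c=\omega_{i+1},\qquad\omega_{i}q=\varepsilon_{i},\\
v[\tau,n]x_{\tau j}=\big(v(s_{j}+ns_{j}')\big)[a_{j}n+r_{j}],\qquad
v[\tau,n]x_{\tau j}'=(vs_{j}')[a_{j}n+r_{j}].
\end{gather*}
Let $x_{\tau j}$ and $x_{\tau j}'$ annihilate $V_{0}[\sigma,n]$ for
$\sigma\neq\tau$. Relations (\ref{r1}) and (\ref{r2}) hold by
inspection. The left side of (\ref{r3}) sends $v[\tau,n]$ to
$v\tau(n)=0$. The ordinary relators vanish because $pc^{n}q$ acts
on $V_{0}$ as $u_{n}$.

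For $w\in B$ we have
$\omega_{0}\cdot c^{i}q\varphi(w)pc^{k}=(\varepsilon_{i}w)[k]$. It
follows that $\varphi$ is injective and that
$\gamma_{A}(3n+2)\geq n^{2}\beta_{\Phi}(n)$.
\end{proof}

If the arrow $q$ is not allowed to return to the vertex $0$, then
the growth becomes linear. We need this only for semigroup
relations.

\begin{lemma}\label{monoid}
Let $\Phi$ be a finite set of rules of the form
$u_{a_{1}n+r_{1}}=u_{a_{2}n+r_{2}}$, and let $\approx$ be the
equivalence relation on $\N$ generated by the corresponding pairs
of indices. There is a finitely presented monoid $M(\Phi)$ of
linear growth, with elements $p,c,q$, such that
$pc^{n}q=pc^{n'}q$ if and only if $n\approx n'$.
\end{lemma}

\begin{proof}
In the quiver above take $Y=\emptyset$, omit the arrows
$x_{\tau j}'$, and let $q$ end in a new vertex $3$. Let $M(\Phi)$
be the monoid with zero generated by the arrows, in which the
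product of two non-composable arrows is zero and
$$dx_{\tau j}=x_{\tau j}c^{a_{j}},\quad
b_{\tau}x_{\tau j}=pc^{r_{j}},\quad
b_{\sigma}x_{\tau j}=0\ \ (\sigma\neq\tau),\quad
x_{\tau 1}q=x_{\tau 2}q.$$
A nonzero element of length at most $n$ is $d^{k}$,
$b_{\tau}d^{k}$ or $\xi c^{k}\eta$, with $k\leq Cn$,
$\xi\in\{1,p,x_{\tau j}\}$ and $\eta\in\{1,q\}$. So the growth is
linear. Since $b_{\tau}d^{n}x_{\tau j}q=pc^{a_{j}n+r_{j}}q$,
equivalent indices give equal elements.

Conversely, consider the set consisting of a point $*$, the symbols
$[\tau,n]$ and $[n]$, and the $\approx$-classes. Define partial
maps on it by
\begin{gather*}
*p=[0],\qquad *b_{\tau}=[\tau,0],\qquad [n]c=[n+1],\\
[\tau,n]d=[\tau,n+1],\qquad [\tau,n]x_{\tau j}=[a_{j}n+r_{j}],
\end{gather*}
and let $[n]q$ be the class of $n$. These maps satisfy the defining
relations, and $pc^{n}q$ sends $*$ to the class of $n$.
\end{proof}

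Next we produce rules from machines. A \emph{machine} has registers
$R_{1},\ldots,R_{g}$ and states $0,\ldots,\kappa-1$, the state $0$
being terminal. A \emph{configuration} is a pair $(i,m)$, where $i$
is a state and $m\geq 1$. The content of $R_{j}$ is the exponent of
the $j$-th prime in $m$. We write $u(i,m)=u_{\kappa(m-1)+i}$; its
weight lies between $m$ and $(\kappa+1)m$. Each state $i\neq 0$
carries one of the following instructions, where $\pi$ is the prime
of a register and $i',i''$ are the next states.
\begin{center}
\begin{tabular}{ll}
increment: & $u(i,m)=u(i',\pi m)$;\\
test and decrement: & $u(i,\pi m)=u(i',m)$,\\
 & $u(i,m)=u(i'',m)$ if $\pi\nmid m$;\\
print $s\in Y\cup K$: & $u(i,m)=s\,u(i',m)$;\\
fork: & $u(i,m)=u(i',m)+u(i'',m)$.
\end{tabular}
\end{center}
After splitting $m$ into residue classes, these \emph{machine
relations} form finitely many rules. At a fork, a run continues in
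either of the two states.

Call the machine \emph{total} if no configuration starts an
infinite run. Then each configuration starts only finitely many
runs, by K\"onig's lemma. In this case the machine relations just
define each $u(i,m)$, $i\neq 0$, as the sum over all runs of the
printed word multiplied by $u(0,m^{*})$, where $(0,m^{*})$ is the
end of the run. They impose nothing on the other generators.

We write $\Loop R\,[P]$ for the program that, as long as $R>0$,
decrements $R$ and executes $P$. We always require that $P$
contains no increment of $R$. With $P$ empty, this clears $R$. A
machine whose only cycles come from such loops is total, by
induction on their nesting; this includes runs that start inside a
loop. Every primitive recursive function is computed by increments
and such loops \cite{mr}. (The loops of \cite{mr} take this form
once the counter is copied to a fresh register, and copying is done
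by loops of this form.) We use such subprograms with fresh
auxiliary registers, which are cleared first, and we let them
restore their arguments. To \emph{print the value} of a function
with finite range, we compute it and then choose one print
instruction by a finite chain of tests.

\begin{lemma}\label{printer}
Let $K\langle Y\rangle/J$ be recursively presented. There is a
total machine with a state $\iota$ such that, when all $u(0,m)$ are
set equal to $1$, the elements $u(\iota,m)\in K\langle Y\rangle$
generate $J$, and $\deg u(i,m)\leq 4m$ for all $i$ and $m$.
\end{lemma}

\begin{proof}
We may assume that $0,1\in\Lambda$. A nonempty recursively
enumerable set is the range of a primitive recursive function.
Enumerate the relators primitively recursively so that each occurs
infinitely often. Replace the $k$-th one by $0$ unless it has at
most $k$ terms, all of length at most $k$. Padding with $0$ and
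$1$, we see that $J$ is generated by the elements
$$f_{k}=\sum_{i=1}^{k}\sigma(k,i,1)\,\sigma(k,i,2)\cdots
\sigma(k,i,k),\qquad k\in\N,$$
for a primitive recursive $\sigma$ with values in $Y\cup\Lambda$.
Let $\iota$ be the initial state of the following program.
\begin{enumerate}
\item Clear all registers except $R_{1}$.
\item $\Loop R_{1}$ [increment $R_{2},R_{3},R_{4}$].
\item $\Loop R_{2}$ [increment $R_{5}$; fork]. One branch of the
fork continues this loop. The other executes
$$\Loop R_{3}\ [\mbox{increment }R_{6};\ \mbox{print }
\sigma(R_{4},R_{5},R_{6})]$$
and terminates.
\item Print $0$ and terminate.
\end{enumerate}
This machine is total, and $u(\iota,m)=f_{k}$, where $k$ is the
content of $R_{1}$. From any configuration $(i,m)$, a run prints at
most one letter of $Y$ in each pass through the loop on $R_{3}$. In
terms of the initial contents, there are at most
$R_{1}+R_{3}+2\leq 4m$ such passes.
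\end{proof}

\begin{lemma}\label{killer}
Let $E\subseteq\N$ have a recursively enumerable complement. There
is a total machine without forks, printing only $0$ and $1$, with a
state $\iota$ and the following properties.
\begin{itemize}
\item[(i)] The run from any $(i,m)$ ends in $(0,m^{*})$ with
$m^{*}\leq 2m$.
\item[(ii)] Modulo the machine relations, the relations
$u(\iota,m)=0$, $m\geq 1$, are equivalent to $u(0,2^{k}m')=0$ for
all $k\notin E$ and all $m'$ not divisible by the prime of any
register.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a primitive recursive $\theta\colon\N^{2}\rightarrow\{0,1\}$
such that $k\notin E$ if and only if $\theta(k,j)=1$ for some $j$.
Let $\iota$ be the initial state of the following program.
\begin{enumerate}
\item Clear all registers except $R_{1}$ and $R_{2}$.
\item $\Loop R_{1}$ [increment $R_{3},R_{4}$].
\item Print $\theta(R_{4},R_{2})$.
\item Clear all registers except $R_{1}$ and $R_{3}$.
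\item $\Loop R_{3}$ [increment $R_{1}$], and terminate.
\end{enumerate}
Started at $\iota$ with $R_{1}=k$ and $R_{2}=j$, it prints
$\theta(k,j)$ and ends with $R_{1}=k$ and all other registers
empty. This gives $(ii)$.

Along any run, $R_{1}+R_{3}$ increases by at most $1$, and at the
end $R_{3}=0$. Every other register ends with at most its initial
content. Since $R_{1}$ belongs to the prime $2$, $(i)$ follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Linear recurrent sequences over $K$ are closed under sums and
termwise products. We use two theorems on the zero set of such a
sequence. It is eventually periodic if $\ch K=0$
(Skolem--Mahler--Lech, \cite{lech}), and it is $p$-automatic if
$\ch K=p>0$ (Derksen, \cite{derksen}).

\medskip

{\it Proof of $(i)$.} We keep the notation of Section~2. It is
enough to treat the degrees $n=n_{0}+k\ell$, $k\in\N$, for each of
$\ell$ consecutive large values of $n_{0}$. Fix one of them.

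By Lemma~\ref{words}, the normal words of degree $n$ are among
finitely many words
$$w_{i}(k)=u_{i}c_{i}^{k}v_{i},\qquad \deg c_{i}=\ell,\quad
\deg u_{i}v_{i}=n_{0}.$$
Here a power of $c_{i}$ has been absorbed in $v_{i}$. As $n_{0}$ is
large, $\deg v_{i}\geq s$, and so
$$\psi(w_{i}(k))=\rho(u_{i})\rho(c_{i})^{k}\psi(v_{i}).$$
Applying Lemma~\ref{words} to each $A_{n-\deg g_{j}}$, we see in
the same way that $T_{n}$ is spanned by a list of vectors of the
form $\rho(u)\rho(c)^{k}\rho(v)\psi(g_{j})$, where the finitely
many tuples $(u,c,v,j)$ do not depend on $k$.

Let $H(k)$ be the matrix whose rows are these vectors and the
vectors $\psi(w_{i}(k))$. Its size is independent of $k$. By the
Cayley--Hamilton theorem its entries are linear recurrent sequences
in $k$, and hence so are its minors. The set of minors that vanish
at $k$ determines the rank of every set of rows. By
Proposition~\ref{test}, it therefore determines the rank in $A$ of
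every subfamily of the $w_{i}(k)$. In particular, it determines
$\dim A_{n}$.

Every word is a combination of normal words that are not larger.
So $w_{i}(k)$ is normal if and only if it is not in the span in $A$
of those $w_{j}(k)$ that are smaller. By Lemma~\ref{order}, the set
of these indices $j$ is constant for large $k$. Thus, for large
$k$, the vanishing minors also determine which $w_{i}(k)$ are
normal.

So far the characteristic was arbitrary. If $\ch K=0$, then the set
of vanishing minors is an eventually periodic function of $k$.
Hence $\dim A_{n}$ is eventually periodic, and so is each set
$\{k\mid w_{i}(k)\mbox{ is normal}\}$. It follows that the normal
words form the union of a finite set and finitely many sets
$\{uc^{a+bk}v\mid k\in\N\}$. This is a regular language.

\medskip

{\it Proof of $(ii)$.} Now the zero set of each minor of $H(k)$ is
$p$-automatic. The $p$-automatic sets are closed under Boolean
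operations, finite changes and the maps $k\mapsto n_{0}+k\ell$
\cite{as}. Hence each of the finitely many nonempty sets
$\{n\mid\dim A_{n}=j\}$ is $p$-automatic.

\medskip

{\it Proof of $(iii)$.} By \cite{minsky} there is a machine, with
only increments and tests, whose set of halting configurations is
not recursive. Let $\Phi$ consist of its relations and the rule
$u(0,m+1)=u(0,m)$. Each of these relations joins two configurations
that either both halt or both do not. Moreover, every halting
configuration is equivalent to $(0,1)$, which has index $0$. By
Lemma~\ref{monoid}, $pc^{n}q=pq$ holds in $M=M(\Phi)$ exactly when
the configuration of index $n$ halts. So the word problem of $M$ is
unsolvable.

The algebra $K[M]$ is finitely presented and has linear growth.
Suppose that it has a basis that is a regular language in some
finite set of generators. These generators lie in $K_{0}[M]$ for a
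finitely generated, hence computable, subfield $K_{0}$, and the
same words form a basis of $K_{0}[M]$. The valid equalities in
$K_{0}[M]$ are recursively enumerable. So the expansion of a given
element of $M$ in this basis can be found by exhaustive search.
Comparing expansions solves the word problem, a contradiction.

\medskip

{\it Proof of $(iv)$.} Write $B=K\langle Y\rangle/J$ and take the
machine of Lemma~\ref{printer}. Let $\Phi$ consist of its
relations, the rules $u(0,m+1)=u(0,m)$ and $u(\iota,m)=0$, and the
ordinary relation $u(0,1)=1$. Eliminating the generators $u(i,m)$
gives $B(\Phi)\cong B$. Each $u(i,m)$ has weight at least $m$ and
equals a polynomial in $Y$ of degree at most $4m$. Hence
$\gamma_{B}(n)\leq\beta_{\Phi}(n)\leq\gamma_{B}(4n)$, and
Proposition~\ref{corner} applies.

\medskip

{\it Proof of $(v)$.} Let $A\neq 0$ be finitely presented. Its
relators have coefficients in a computable subfield. Let
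$\gamma(n,k)$ be the dimension of the span of the words of length
at most $n$, modulo the span of the elements $wfw'$ of degree at
most $k$, where $f$ is a relator and $w,w'$ are words. This
function is computable, and it decreases to $\gamma_{A}(n)$ as
$k\rightarrow\infty$. For $n\geq 2$, let $r(n,k)=j/n$, where $j$ is
the least integer with $\gamma(n,k)^{n}\leq n^{j}$. Then
$\GK A=\limsup_{n}\inf_{k}r(n,k)$. The only dimensions below $2$
are $0$ and $1$ \cite[Chapter~2]{kl}, and they are attained by $K$
and $K[x]$.

Conversely, let $\alpha\geq 2$ have the stated form. Choose an
integer $h\geq\max\{1,\alpha-2\}$. Then
$\delta=(\alpha-2)/h\in[0,1]$ equals $\limsup\delta_{n}$, where
$\delta_{n}=\inf_{k}r'(n,k)$ and $r'=(r-2)/h$.

We first realize $\delta$ as an upper density; compare \cite{djs}.
For $n\geq 1$ and $n!\leq j<(n+1)!$, put $j\in E$ if the remainder
of $j$ modulo $n$ is at most $nr'(n,k)$ for all $k$. The complement
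of $E$ is recursively enumerable. In each block of $n$ consecutive
integers of this interval, the proportion of elements of $E$ is
within $1/n$ of $\min\{1,\max\{0,\delta_{n}\}\}$. Also, the
interval makes up the proportion $n/(n+1)$ of $[0,(n+1)!)$.
Therefore
\begin{equation}\label{density}
\limsup_{l\rightarrow\infty}\ |E\cap[0,l)|/l=\delta.
\end{equation}
Call a pair $(k,\nu)$, with $k\in\N$ and $1\leq\nu\leq 2^{h}$,
\emph{allowed} if $\nu=1$ or $k\in E$.

We now define a system $\Phi$ with $Y=\{\epsilon,y,z\}$. For each
$\nu$ take a separate copy of the machine of Lemma~\ref{killer},
and denote its terminal generators $u(0,m)$ by $t_{m,\nu}$. Take
two more sequences of generators $f_{m,\nu}$ and $g_{m,\nu}$,
$m\geq 1$. All these finitely many sequences are interleaved to
form $U$, in the same way as the states of one machine. The
ordinary relations are
$$\epsilon^{2}=\epsilon,\qquad y=(1-\epsilon)y\epsilon,\qquad
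z=(1-\epsilon)z\epsilon.$$
The rules are the machine relations, the relations $u(\iota,m)=0$
in the copies with $\nu\geq 2$, and, for each $\nu$ (omitted from
the notation),
\begin{gather}
f_{3m}=f_{2m},\quad g_{3m}=2g_{2m};\qquad
f_{m}=mt_{m},\quad g_{m}=t_{m}\quad(3\nmid m);\label{s1}\\
t_{3m}=0;\qquad f_{m}=g_{m}\quad(m\mbox{ odd});\label{s2}\\
t_{m}=\epsilon t_{m}(1-\epsilon),\qquad t_{m}y=2m\,t_{m}z,\qquad
yt_{m}=m\,zt_{m}.\label{s3}
\end{gather}
If $m=3^{k}m_{0}$ with $3\nmid m_{0}$, then (\ref{s1}) just defines
$f_{m}=2^{k}m_{0}t_{2^{k}m_{0}}$ and $g_{m}=2^{k}t_{2^{k}m_{0}}$.
So the second rule in (\ref{s2}) reads
$2^{k}(m_{0}-1)t_{2^{k}m_{0}}=0$ for $m_{0}$ coprime to $6$. Since
$\ch K=0$, (\ref{s2}) says precisely that $t_{m}=0$ unless $m$ is a
power of $2$.

Together with Lemma~\ref{killer}, this shows that $B(\Phi)$ is
generated by $Y$ and the $t_{m,\nu}$, subject to the ordinary
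relations, (\ref{s3}), and $t_{m,\nu}=0$ unless $m=2^{k}$ with
$(k,\nu)$ allowed. Furthermore, each element of $U$ of weight at
most $n$ is a scalar multiple of some $t_{m,\nu}$ with $m\leq 2n$.

Computing $t_{m,\nu}\,y\,t_{m',\nu'}$ in two ways, we get
$(2m-m')\,t_{m,\nu}\,z\,t_{m',\nu'}=0$. Hence the words of weight
at most $n$ lie in the span of $1,\epsilon,y,z$ and the words
\begin{equation}\label{chain}
z^{i}\,t_{2^{k},\nu_{k}}\,z\,t_{2^{k+1},\nu_{k+1}}\,z\cdots
z\,t_{2^{l},\nu_{l}}\,z^{j},
\end{equation}
where $i,j\in\{0,1\}$, $2^{l}\leq 2n$, and the pairs
$(k,\nu_{k}),\ldots,(l,\nu_{l})$ are allowed. Put
$\Pi(l)=2^{h|E\cap[0,l)|}$. Then
\begin{equation}\label{upper}
\beta_{\Phi}(n)\leq 4+4L^{2}\Pi(L),\qquad
L=\lfloor\log_{2}n\rfloor+2.
\end{equation}

For a lower bound, take a space with basis
$v_{\sigma},v_{\sigma}'$, where $\sigma=(\nu_{0},\ldots,\nu_{l-1})$
runs over the finite sequences with all $(k,\nu_{k})$ allowed. If
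$\sigma$ has length $l$, put
$$v_{\sigma}\epsilon=v_{\sigma},\qquad v_{\sigma}'z=v_{\sigma},
\qquad v_{\sigma}'y=2^{l}v_{\sigma},\qquad
v_{\sigma}t_{2^{l},\nu}=v_{(\sigma,\nu)}'$$
for allowed $(l,\nu)$. All other products of a basis vector with
$\epsilon,y,z$ or $t_{m,\nu}$ are zero. The relations just listed
for $B(\Phi)$ hold, so this is a right $B(\Phi)$-module. Acting on
$v_{\emptyset}$ shows that the $\Pi(l+1)$ words (\ref{chain}) with
$i=j=k=0$ and a given $l$ are linearly independent. Their weights
are at most $C2^{l}$, whence $\beta_{\Phi}(C2^{l})\geq\Pi(l+1)$.

Combining this with (\ref{density}) and (\ref{upper}), we obtain
$\limsup\log\beta_{\Phi}(n)/\log n=h\delta$. So the finitely
presented algebra $A$ of Proposition~\ref{corner} has
$\GK A=2+h\delta=\alpha$. All parts of Theorem~\ref{main} are now
proved.

\end{document}
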